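\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Wei's theorem on norm one tori]{A short proof of Wei's theorem on the unramified Brauer group of norm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be a finite Galois extension in characteristic zero and $X$ the variety $N_{K/k}(\Xi)=\alpha$. Wei determined which classes $\Cor_{K/k}(\Xi,\chi)$ are unramified, and proved that they exhaust the unramified Brauer group of $X$ modulo constants if $H^3(k,\Z)=0$. We give a short proof, whose main step is to factor $\Xi$ in a principal ideal domain. We also shorten the verification of Wei's generator for biquadratic extensions of $\Q$.
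\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $K/k$ a finite Galois extension with group $G$, and $T=\R^1_{K/k}(\G_m)$. A principal homogeneous space $X$ of $T$ is given by an equation $N_{K/k}(\Xi)=\alpha$ with $\alpha\in k^\times$. Its unramified Brauer group is the Brauer group $\Br(X^c)$ of any smooth compactification $X^c$. We write $\Br_0(X^c)$ for the subgroup of classes coming from $\Br(k)$. For $X=T$, the quotient $\Br(X^c)/\Br_0(X^c)$ is known to be isomorphic to $H^3(G,\Z)$ (see \cite[Proposition 9.5]{CTS87}).

Over a number field, $\Br(X^c)$ controls the Hasse principle and weak approximation on $X$ (\cite{San}), so one wants to write its elements down. Colliot-Th\'el\`ene (\cite{CT}) did this for a product of three quadratic norms. For the variety $X$, Wei (\cite[Theorem 5]{Wei}) attached a class $\Cor_{K/k}(\Xi,\chi)$ to each character $\chi$ of $\Gal(\bar k/K)$, decided when it is unramified, and showed that all of $\Br(X^c)/\Br_0(X^c)$ is obtained if $H^3(k,\Z)=0$. Further norm equations were later treated in \cite{BP,BL,Wei22}.

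Both directions of Wei's criterion are proved in \cite{Wei} by reduction to cyclic subextensions. For sufficiency, each residue is evaluated at each element $g$ of the Galois group of the residue field. To do so one extends the valuation to $K^g(X)$, applies the double coset formula and lifts $\chi$ to $K^g$. A reduction of the same kind appears in \cite{Wei22}. For necessity, one restricts to the norm variety of a cyclic subextension. One then uses the theorem that its unramified classes are constant, together with a computation of the $\chi$ which give constant classes.

The purpose of this note is to prove Wei's theorem without any of these steps. This is done in \S\ref{galois} (see Theorem \ref{main}). Wei's condition on $\chi$ amounts to $G$-invariance, and for invariant $\chi$ the class $\Cor_{K/k}(f,\chi)$ does not change when $f$ is replaced by a conjugate. Along any divisor of $X^c$, the function $\Xi$ is a unit times a product of conjugates of one prime element, with total exponent zero. So only the unit contributes, and sufficiency follows with no computation of residues. Necessity follows from one residue on $\mathbb P^1_K$. For the generation statement we keep Wei's approach and condense it to one exact sequence. In \S\ref{biquadratic}, as an application, we recover Wei's generator for biquadratic $K/\Q$ from Anderson's formulas (\cite{And}); a single identity replaces the case analysis of \cite{Wei}.

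The factorization argument has two classical models. One is the criterion that a cyclic algebra $(f,\chi)$ is unramified if the divisor of $f$ is a norm (see \cite[\S1]{CT}). The other is the description of $R$-equivalence on $T$ by the elements $\sigma f/f$, due to Colliot-Th\'el\`ene and Sansuc (\cite{CTS77}). The relation between central extensions and $H^3(G,\Z)$ used in Corollary \ref{cor} is also classical (see \cite{Miy}).

\section{Unramified classes when $K/k$ is Galois}\label{galois}

Fix an algebraic closure $\bar k\supset K$, and put $\Gamma_k=\Gal(\bar k/k)$ and $\Gamma_K=\Gal(\bar k/K)$. Choose a basis $\omega_1,\dots,\omega_m$ of $K/k$ and put $\Xi=\sum x_i\omega_i$, where the $x_i$ are variables. Let $X\subset \mathbb A^m_k$ be given by $N_{K/k}(\Xi)=\alpha\in k^\times$. The conjugates $\sigma\Xi$ $(\sigma\in G)$ form a system of linear coordinates on $\mathbb A^m_K$, in which $X_K$ has the equation
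\begin{equation}\label{split}
\prod_{\sigma\in G}\sigma\Xi=\alpha .
\end{equation}

A character of $\Gamma_K$ is an element $\chi$ of $H^1(K,\Q/\Z)=H^2(K,\Z)$. The group $G$ acts on characters by $(\sigma\chi)(h)=\chi(g^{-1}hg)$, where $g\in\Gamma_k$ lifts $\sigma$. For a discrete $\Gamma_k$-module $M$ and $f\in M^{\Gamma_K}$, let $(f,\chi)\in H^2(K,M)$ be the cup product. It is bilinear in $f$ and $\chi$, and functorial in $M$. The usual rules $\Cor\circ\,\sigma=\Cor$ and $\Res\circ\Cor=\sum_\sigma\sigma$ for a normal subgroup (\cite[Chapter I, \S5]{NSW}) read
\begin{align}
\Cor_{K/k}(\sigma f,\sigma\chi)&=\Cor_{K/k}(f,\chi),\label{conj}\\
\Res_{K/k}\Cor_{K/k}(f,\chi)&=\sum_{\sigma\in G}(\sigma f,\sigma\chi).\label{res}
\end{align}

Let $A$ be a commutative $k$-algebra and $f$ a unit of $A_K=A\otimes_kK$. Take $M=(A\otimes_k\bar k)^\times$. Through the edge maps of the Hochschild--Serre spectral sequence we obtain classes $(f,\chi)\in\Br(A_K)$ and $\Cor_{K/k}(f,\chi)\in\Br(A)$. The first is functorial in the $K$-algebra $A_K$, and the second in the $k$-algebra $A$. In particular we have
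$$B_\chi:=\Cor_{K/k}(\Xi,\chi)\in\Br(X).$$

We use three general facts on Brauer groups in characteristic zero (see \cite[\S\S6--7]{Gro} and \cite{CTSk}). They are also used in \cite{Wei}.
\begin{enumerate}[(F1)]
\item (Purity.) For a smooth integral $k$-variety $Y$, one has $\Br(Y)=\bigcap_A\Br(A)$ inside $\Br(k(Y))$, where $A$ ranges over the local rings of $Y$ at points of codimension one.
\item A smooth proper rational variety over $\bar k$ has trivial Brauer group.
\item The residue map $\Br(K(t))\to H^1(K,\Q/\Z)$ at $t=0$ vanishes on $\Br(K[t]_{(t)})$ and sends $(t,\psi)$ to $\psi$, for every character $\psi$ of $\Gamma_K$.
\end{enumerate}

\begin{proposition}\label{gen}
If $H^3(k,\Z)=0$, every element of $\Br(X^c)$ is the sum of a constant class and a class $B_\chi$.
\end{proposition}

\begin{proof}
By \eqref{split}, $\bar k[X]$ is the ring of Laurent polynomials in the $\sigma\Xi$ with $\sigma\neq1$. Hence $\overline X=X\times_k\bar k$ is rational and $\Pic(\overline X)=0$. The Hochschild--Serre spectral sequence and (F2) give
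\begin{equation}\label{hs}
H^2(k,\bar k[X]^\times)\cong\Ker[\Br(X)\to\Br(\overline X)]\supset\Br(X^c).
\end{equation}
The units of $\bar k[X]$ are the monomials. So, with $\nu=\sum_{\sigma\in G}\sigma$, there is an exact sequence of $\Gamma_k$-modules
$$0\to\Z\to\bar k^\times\oplus\Z[G]\to\bar k[X]^\times\to0,$$
in which $1\mapsto\alpha^{-1}\oplus\nu$ and $c\oplus\sum n_\sigma\sigma\mapsto c\prod(\sigma\Xi)^{n_\sigma}$. It yields the exact sequence
\begin{equation}\label{long}
H^2(k,\Z)\to\Br(k)\oplus H^2(k,\Z[G])\to H^2(k,\bar k[X]^\times)\to H^3(k,\Z).
\end{equation}

Let $\lambda:\Z[G]\to\Z$ take the coefficient of the identity $1_G$. By Shapiro's lemma, $\sh=\lambda_*\circ\Res_{K/k}:H^2(k,\Z[G])\to H^2(K,\Z)$ is bijective. By \eqref{res},
$$\sh\bigl(\Cor_{K/k}(1_G,\chi)\bigr)=\sum_{\sigma\in G}\lambda(\sigma)\,\sigma\chi=\chi .$$
Thus every element of $H^2(k,\Z[G])$ equals $\Cor_{K/k}(1_G,\chi)$ for some $\chi$, and its image in $H^2(k,\bar k[X]^\times)$ is $B_\chi$. The proposition now follows from \eqref{hs} and \eqref{long}.
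\end{proof}

Following \cite{Wei}, we consider this condition on an extension $L/K$ inside $\bar k$:
\begin{equation}\tag{$*$}
\textit{$L/K'$ is abelian whenever $k\subset K'\subset K$ and $K/K'$ is cyclic.}
\end{equation}
The ``only if'' part of the next lemma is essentially \cite[Lemma 4]{Wei}.

\begin{lemma}\label{inv}
A character $\chi$ of $\Gamma_K$ factors through an extension $L/K$ satisfying $(*)$ if and only if $\sigma\chi=\chi$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
Suppose $\chi$ factors through such an $L/K$. Let $g\in\Gamma_k$ and $h\in\Gamma_K$, and let $K'$ be the subfield of $K$ fixed by $g$. Then $K/K'$ is cyclic, so $L/K'$ is abelian. As $g$ and $h$ fix $K'$, they commute on $L$, and $\chi(g^{-1}hg)=\chi(h)$.

Conversely, suppose $\chi$ is invariant, and let $L$ be the fixed field of its kernel. Then $L/k$ is Galois and $\Gal(L/K)$ is central in $\Gal(L/k)$. If $K/K'$ is cyclic, $\Gal(L/K')$ is generated by this central subgroup and one more element, so it is abelian.
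\end{proof}

\begin{theorem}[Wei]\label{main}
Let $K/k$ be a finite Galois extension of fields of characteristic zero.
\begin{enumerate}[(a)]
\item For a character $\chi$ of $\Gamma_K$, the class $\Cor_{K/k}(\Xi,\chi)$ lies in $\Br(X^c)$ if and only if $\chi$ factors through an abelian extension $L/K$ satisfying $(*)$.
\item If $H^3(k,\Z)=0$, these classes represent all elements of $\Br(X^c)/\Br_0(X^c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is Proposition \ref{gen}. For (a), by Lemma \ref{inv}, we must show that $B_\chi\in\Br(X^c)$ if and only if $\chi$ is $G$-invariant.

Suppose $\chi$ is invariant. Let $A$ be the local ring of $X^c$ at a point of codimension one. The ring $A_K$ is finite \'etale over $A$, so it is the integral closure of $A$ in the Galois extension $K(X)/k(X)$. It is therefore a semilocal Dedekind domain, hence principal, and $G$ permutes its maximal ideals transitively. Fix a prime element $\pi$ of $A_K$. Every prime element is a unit times a conjugate of $\pi$, so we can write
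$$\Xi=u\prod_{\sigma\in G}(\sigma\pi)^{n_\sigma}\qquad(u\in A_K^\times,\ n_\sigma\in\Z).$$
Put $n=\sum_\sigma n_\sigma$. Taking norms gives $\alpha=N_{K/k}(u)\,N_{K/k}(\pi)^n$. Here $\alpha$ and $N_{K/k}(u)$ are units of $A$ and $N_{K/k}(\pi)$ is not, so $n=0$. Since $\chi=\sigma\chi$, formula \eqref{conj} gives $\Cor_{K/k}(\sigma\pi,\chi)=\Cor_{K/k}(\pi,\chi)$ in $\Br(k(X))$. Therefore
$$B_\chi=\Cor_{K/k}(u,\chi)+n\Cor_{K/k}(\pi,\chi)=\Cor_{K/k}(u,\chi)\in\Br(A).$$
By (F1), $B_\chi\in\Br(X^c)$.

Conversely, suppose $B_\chi\in\Br(X^c)$, and let $1\neq\sigma\in G$. In the coordinates of \eqref{split}, define $\G_{m,K}\to X_K$ by setting $\Xi=t$, $\sigma\Xi=\alpha/t$, and all other coordinates equal to $1$. As $X^c$ is proper, this extends to a morphism $\mathbb P^1_K\to X^c$. By \eqref{res}, the pull-back of $B_\chi$ is equal in $\Br(K(t))$ to
$$(t,\chi)+(\alpha/t,\sigma\chi)=(t,\chi-\sigma\chi)+(\alpha,\sigma\chi).$$
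It comes from $\Br(\mathbb P^1_K)$, so by (F3) its residue $\chi-\sigma\chi$ at $t=0$ is zero.
\end{proof}

For the application in \S\ref{biquadratic} we also need to know when $B_\chi$ is constant (compare \cite[Proposition 3(a)]{Wei}).

\begin{corollary}\label{cor}
If $H^3(k,\Z)=0$, the map $\chi\mapsto B_\chi$ induces an isomorphism
$$H^1(K,\Q/\Z)^G/\Res_{K/k}H^1(k,\Q/\Z)\ \xrightarrow{\ \sim\ }\ \Br(X^c)/\Br_0(X^c),$$
and both groups are isomorphic to $H^3(G,\Z)$.
\end{corollary}

\begin{proof}
By Lemma \ref{inv} and Theorem \ref{main}, the invariant characters map onto $\Br(X^c)/\Br_0(X^c)$. If $\chi=\Res_{K/k}\psi$, then $B_\chi=\alpha\cup\psi$ by the projection formula, so $B_\chi$ is constant. Conversely, if $B_\chi$ is constant, then \eqref{hs} and \eqref{long} give $\Cor_{K/k}(1_G,\chi)=\nu\cup\psi$ for some $\psi\in H^2(k,\Z)$. Applying $\sh$, we get $\chi=\Res_{K/k}\psi$.

The last assertion follows from the inflation-restriction sequence
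$$H^1(k,\Q/\Z)\to H^1(K,\Q/\Z)^G\to H^2(G,\Q/\Z)\to H^2(k,\Q/\Z),$$
whose last two terms are $H^3(G,\Z)$ and $H^3(k,\Z)=0$.
\end{proof}

\section{The case of a biquadratic extension of $\Q$}\label{biquadratic}

Now take $k=\Q$ and $\bar k\subset\mathbb C$. By a theorem of Tate, $H^3(\Q,\Z)=0$ (see \cite[\S6]{Se}), so Corollary \ref{cor} applies. In \S\ref{anderson} we state the formulas of Anderson on which Wei's construction rests. In \S\ref{generator} we deduce \cite[Theorem 13]{Wei} from them.

\subsection{Commutators in double coverings of $\Q^{ab}$}\label{anderson}

For rational $0<a<1$ put $s(a)=2\sin\pi a$. For odd primes $p<q$ put
$$s_{pq}=\prod_{i=1}^{(p-1)/2}\frac{s(\frac ip)}{\prod_{l=0}^{(q-1)/2}s(\frac{i+lp}{pq})}\ \cdot\prod_{j=1}^{(q-1)/2}\frac{\prod_{l=0}^{(p-1)/2}s(\frac{j+lq}{pq})}{s(\frac jq)},$$
and for an odd prime $q$ put
$$s_{2q}=\frac{s(\frac14)}{\prod_{l=0}^{(q-1)/2}s(\frac{4l+1}{4q})}\ \cdot\prod_{j=1}^{(q-1)/2}\frac{s(\frac j{2q})\,s(\frac{2j-1}{4q})}{s(\frac jq)\,s(\frac{2j-1}{2q})}.$$
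These numbers are denoted $\sin\mathbf a_{pq}$ in \cite{And,Wei}. We set $s_{qp}=s_{pq}$.

Let $\xi_n$ be a primitive $n$-th root of unity. From $s(a)=(z-z^{-1})/\sqrt{-1}$, with $z=\exp(\pi a\sqrt{-1})$, we get
\begin{equation}\label{field}
s_{2q}\in\Q(\xi_{8q}),\qquad s_{pq}\in\Q(\xi_{2pq})=\Q(\xi_{pq})\quad(p,q\text{ odd}).
\end{equation}
In the second case the powers of $\sqrt{-1}$ cancel, because the numerator and the denominator of $s_{pq}$ have equally many factors.

For $g,h\in\Gamma_\Q$, the commutator $[g,h]=ghg^{-1}h^{-1}$ fixes $\Q^{ab}$. So for $u\in(\Q^{ab})^\times$ and $a\in\Q^\times$ we can define $\beta_u(g,h)$ and $e_a(g)$ in $\Z/2\Z$ by
$$[g,h]\sqrt u=(-1)^{\beta_u(g,h)}\sqrt u,\qquad g\sqrt a=(-1)^{e_a(g)}\sqrt a .$$
Then $\beta_{uv}=\beta_u+\beta_v$ and $e_{ab}=e_a+e_b$. Put $(e_a\wedge e_b)(g,h)=e_a(g)e_b(h)-e_a(h)e_b(g)$. Anderson's Auxiliary Formula and Main Formula (\cite[\S3.4 and \S4.3]{And}), written in terms of commutator pairings, state that
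\begin{equation}\label{and}
\beta_{\sqrt p}=e_{-1}\wedge e_p,\qquad\beta_{s_{pq}}=e_p\wedge e_q
\end{equation}
for all primes $p\neq q$.

\subsection{Construction of the generator}\label{generator}

Let $K/\Q$ be biquadratic. Write $K=\Q(\sqrt{d_1d_2},\sqrt{d_1d_3})$, with $d_1,d_2,d_3$ pairwise coprime square-free integers and $d_1d_2>0$. Let $N=|d_1d_2d_3|$ if $d_1d_2\equiv d_1d_3\equiv1\pmod4$, and $N=4|d_1d_2d_3|$ otherwise. Then $K\subset F:=\Q(\xi_N)$. Let $\varepsilon=0$ if $d_1d_3>0$, and $\varepsilon=1$ otherwise. With $p$ and $q$ running over primes, put
$$\Delta=\bigl(\sqrt{d_1d_2}\bigr)^{\varepsilon}\prod_{1\le i<j\le3}\ \prod_{p\mid d_i,\ q\mid d_j}s_{pq},\qquad L=F(\sqrt\Delta).$$
Since $8\mid N$ when $d_1d_2d_3$ is even, \eqref{field} shows that $\Delta\in F$.

\begin{theorem}[Wei]
The group $\Gal(L/K)$ has a character $\chi$ which is nontrivial on $\Gal(L/F)$. For every such $\chi$, the class $\Cor_{K/\Q}(\Xi,\chi)$ is unramified and generates $\Br(X^c)/\Br_0(X^c)\cong\Z/2\Z$.
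\end{theorem}

\begin{proof}
Put $f_i=e_{|d_i|}=\sum_{p\mid d_i}e_p$. By \eqref{and},
\begin{align*}
\beta_\Delta&=f_1\wedge f_2+f_1\wedge f_3+f_2\wedge f_3+\varepsilon\,e_{-1}\wedge(f_1+f_2)\\
&=(f_1+f_2)\wedge(f_1+f_3+\varepsilon e_{-1})=e_{d_1d_2}\wedge e_{d_1d_3}.
\end{align*}
Hence $\beta_\Delta(g,h)=0$ whenever $h\in\Gamma_K$, which gives $[\Gamma_\Q,\Gamma_K]\subset\Gamma_L\subset\Gamma_K$. So $L/\Q$ is Galois and $\Gal(L/K)$ is central in $\Gal(L/\Q)$. In particular $\Gal(L/K)$ is abelian and all its characters are $G$-invariant.

As $K$ is biquadratic, $e_{d_1d_2}$ and $e_{d_1d_3}$ are linearly independent, so $\beta_\Delta\neq0$. Thus some commutator $c\in\Gamma_\Q$ sends $\sqrt\Delta$ to $-\sqrt\Delta$. It fixes $F$, so $\Gal(L/F)$ has order $2$ and is generated by $c$. The finite abelian group $\Gal(L/K)$ has a character $\chi$ with $\chi(c)\neq0$. No such $\chi$ extends to $\Gamma_\Q$, because $c$ is a commutator there. By Corollary \ref{cor}, $B_\chi$ is a nonzero element of $\Br(X^c)/\Br_0(X^c)\cong H^3((\Z/2\Z)^2,\Z)\cong\Z/2\Z$.
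\end{proof}

\begin{thebibliography}{99}

\bibitem{And} G. W. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. \textbf{114} (2002), 439--475.

\bibitem{BL} E. Bayer-Fluckiger and T.-Y. Lee, \emph{Norm tori of \'etale algebras and unramified Brauer groups}, Israel J. Math. \textbf{257} (2023), 1--23.

\bibitem{BP} E. Bayer-Fluckiger and R. Parimala, \emph{On unramified Brauer groups of torsors over tori}, Doc. Math. \textbf{25} (2020), 1263--1284.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 69--83.

\bibitem{CTS77} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

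\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{Gro} A. Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{Miy} K. Miyake, \emph{Central extensions and Schur's multiplicators of Galois groups}, Nagoya Math. J. \textbf{90} (1983), 137--144.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981), 12--80.

\bibitem{Se} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (A. Fr\"ohlich, ed.), Academic Press, 1977, 193--268.

\bibitem{Wei} D. Wei, \emph{The unramified Brauer group of norm one tori}, arXiv:1202.4714.

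\bibitem{Wei22} D. Wei, \emph{The unramified Brauer groups of normic bundles}, arXiv:2211.07054.

\end{thebibliography}

\end{document}
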